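\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{nosep,topsep=0.3em,label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Drop}{Drop}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\val}{val}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{A Simple $(1.5+\eps)$-Approximation Algorithm\\
for Weighted Connectivity Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weighted Connectivity Augmentation Problem (WCAP) asks for a cheapest set of candidate edges that raises the edge-connectivity of a given graph by one.
Traub and Zenklusen proved that it can be approximated within a factor of $1.5+\eps$.
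We give a short, self-contained proof of their theorem.

We keep their local search scheme and replace most of the structure theory beneath it.
Feasibility is certified by a linear order of the vertices, which removes the need for directed solutions and their planar structure.
An optimal solution is decomposed by repeatedly deleting shortest paths from an auxiliary graph, with an argument that is valid in every connected graph.
Finding an improving step then takes only the standard dynamic program for connectivity.
\end{abstract}

\section{Introduction}\label{sec:intro}

A basic task in Network Design is to make an existing network survive one more edge failure, at the lowest possible price.
The Weighted Connectivity Augmentation Problem (WCAP) formalizes this task.
An instance consists of an undirected graph $G=(V,E)$ of edge-connectivity $k$, a set $L$ of vertex pairs called \emph{links}, and nonnegative link costs $c$.
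The problem is
\begin{equation}
\min\bigl\{c(S) \colon S\subseteq L \text{ and } (V,E\cup S)\text{ is $(k+1)$-edge-connected}\bigr\}.\tag{WCAP}
\end{equation}
We assume that a solution exists and write $\OPT$ for an optimal one.

WCAP is APX-hard already when $G$ is a tree~\cite{KKL04}, and classical methods approximate it within a factor of~$2$~\cite{KV94,Jai01}.
Smaller factors were first found in special cases.
For unit costs, Byrka, Grandoni, and Jabal Ameli~\cite{BGJ20} went below~$2$, and Cecchetto, Traub, and Zenklusen~\cite{CTZ21} reached $1.393$.
For trees with arbitrary costs, Traub and Zenklusen obtained $1+\ln 2+\eps$~\cite{TZ21}, building on work of Cohen and Nutov~\cite{CN13}, and then $1.5+\eps$~\cite{TZ22}.
They went on to achieve $1.5+\eps$ for all of WCAP~\cite{TZ23}.
That proof needs far more machinery than the one for trees, and we are not aware of a simpler one in the literature.
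This paper shows that most of the machinery can be avoided.

\subsection{Our results}

We give a new proof of the main theorem of~\cite{TZ23}.

\begin{theorem}[Traub and Zenklusen]\label{thm:main}
Fix $\eps>0$.
There is a deterministic polynomial-time algorithm that, given any WCAP instance, returns a solution of cost at most $(1.5+\eps)\cdot c(\OPT)$.
\end{theorem}

Apart from textbook facts, the only result we use without proof is the cactus representation of minimum cuts.

The overall plan is due to Traub and Zenklusen.
From~\cite{TZ22,TZ23} we take the potential function, the notion of a thin link set, and the division of the analysis into an optimization theorem and a decomposition theorem.
From~\cite{TZ23} we also take the grouping of links into \emph{festoons}, for which we give a shorter construction.
The simplification comes from three changes.
\begin{enumerate}
\item A vertex order replaces the directed relaxation.
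We need no shadows or shortenings of links, no planar arborescences, and no assignment of cuts to responsible links.
\item A layering by shortest paths replaces the dependency graph of festoons, together with the analysis of its chains, its branching structure, and its ancestry relations.
\item The dynamic program looks for a single connected link set.
Its objective is a sum of vertex prizes minus link costs, so it does not have to track least common ancestors.
\end{enumerate}

\subsection{Organization of paper}

Section~\ref{sec:overview} introduces the main notions and states the intermediate results.
Section~\ref{sec:ring} reduces WCAP to rings, and Section~\ref{sec:ordered} treats ordered solutions.
The decomposition theorem is proved in Section~\ref{sec:decomposition} and the optimization theorem in Section~\ref{sec:dp}.
Section~\ref{sec:local} derives Theorem~\ref{thm:main} from them.

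\subsection{Further related work}

The intersection graph of the links was brought to connectivity augmentation by Basavaraju et al.~\cite{BFG14}, and it is central to~\cite{BGJ20,TZ23}.
Hathcock and Zlatin~\cite{HZ23} extended the approach of~\cite{TZ23} to problems with Steiner vertices.
For trees, Cohen-Addad, Drygala, Klein, and Svensson~\cite{CDKS26} recently gave a different route to $1.5+\eps$, and a randomized $1.49$-approximation, by rounding a strong linear program.

Our layering is a shortest path decomposition in the sense of Abraham, Filtser, Gupta, and Neiman~\cite{AFGN18}, with a particular rule for choosing the paths.
Cutting a layering periodically at the cheapest offset is the shifting technique of Baker~\cite{Bak94}.
In~\cite{TZ21,TZ23}, such a shifting argument is applied to the dependency graph.

\section{Overview of Techniques}\label{sec:overview}

In the solutions we maintain, every vertex other than a root is assigned one incident link and pays a share of its cost.
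A local step buys a connected set of links and reassigns all but one of its endpoints to the new links.
We show that a profitable step of a restricted kind exists whenever the current solution is too expensive, and that the best such step can be found efficiently.

\subsection{Ring instances and connected link sets}

The \emph{Weighted Ring Augmentation Problem} (WRAP) is the special case of WCAP in which $G$ is a cycle.
We allow parallel links.
The following reduction is due to G\'alvez, Grandoni, Jabal Ameli, and Sornat~\cite{GGJS21}.

\begin{lemma}\label{lem:ring}
For every $\rho\ge 1$, a $\rho$-approximation algorithm for WRAP yields one for WCAP.
\end{lemma}

Except in Section~\ref{sec:ring}, we therefore consider a ring with vertices $V=\{0,1,\dots,n\}$ in this cyclic order.
An \emph{interval} is a nonempty set $\{a,a+1,\dots,b\}\subseteq V$.
A link \emph{covers} a vertex set $C$ if exactly one of its endpoints lies in $C$.
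For a link set $K$, we write $\delta_K(C)$ for the set of links in $K$ that cover $C$, and we say that $K$ covers $C$ if $\delta_K(C)\neq\emptyset$.
Thus, a link set is a solution if and only if it covers every interval that avoids~$0$.

Let $V(K)$ be the set of endpoints of the links in $K$.
The \emph{span} of a nonempty link set $K$, written $\spn(K)$, is the smallest interval containing $V(K)$.
We use the same notation for single links.

\begin{definition}[connected link set]
Two links \emph{intersect} if each has an endpoint in the span of the other.
Let $H$ be the graph on $L$ in which intersecting links are adjacent.
A nonempty set $K\subseteq L$ is \emph{connected} if the induced subgraph $H[K]$ is connected.
The \emph{connected components} of a link set $K$ are those of $H[K]$.
\end{definition}

Drawn as chords of the ring, two links intersect exactly if they cross or share an endpoint.

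\subsection{Structured solutions through vertex orders}

Besides the numbering along the ring, we use a second linear order $\prec$ on $V$.
The words \emph{earlier} and \emph{earliest} always refer to this second order.

\begin{definition}[ordered solution]
An \emph{ordered solution} consists of a linear order $\prec$ on $V$ that starts with $0$, and a map $f\colon V\setminus\{0\}\to L$, such that for every $v\neq 0$,
\begin{enumerate}
\item $v$ is an endpoint of $f(v)$, and
\item $\spn(f(v))$ contains a vertex earlier than $v$.
\end{enumerate}
\end{definition}

The image $F$ of $f$ is indeed a solution.
To see this, let $C$ be an interval that avoids $0$, and let $v$ be its earliest vertex.
The span of $f(v)$ contains an earlier vertex and hence is not contained in $C$.
So the other endpoint of $f(v)$ lies outside $C$, and $f(v)$ covers $C$.

Reading one of the arborescences of~\cite{TZ23} from the root downwards gives an ordered solution.
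This is all that we retain of them.

\subsection{Exchanging links}

For a connected link set $K$, define
\[
\Drop(K)\coloneqq V(K)\setminus\{\text{the earliest vertex of }V(K)\}.
\]
Once $K$ is bought, these vertices can give up their old links.

\begin{lemma}[exchange lemma]\label{lem:exchange}
An ordered solution can be computed in polynomial time.
Moreover, given an ordered solution $(\prec,f)$ and a connected set $K\subseteq L$, one can compute in polynomial time an ordered solution $(\prec',f')$ such that $f'$ maps $\Drop(K)$ into $K$ and agrees with $f$ elsewhere.
\end{lemma}

\subsection{Thin link sets and their key properties}

A family of sets is \emph{laminar} if any two members are nested or disjoint.

\begin{definition}[$\alpha$-thin]
A \emph{hierarchy} on an interval $I$ is a laminar family of subintervals of $I$ that contains $I$, and in which every member with at least two vertices is the disjoint union of two other members.
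A link set $K$ is \emph{$\alpha$-thin} if there is a hierarchy on $V$ with $|\delta_K(C)|\le\alpha$ for all of its members~$C$.
\end{definition}

In the next two theorems, $\prec$ is an arbitrary linear order on $V$ that starts with $0$, and $w\colon V\to\mathbb{Q}_{\ge0}$ is an arbitrary weight function with $w(0)=0$.
We set
\[
\gain(K)\coloneqq w(\Drop(K))-\tfrac32\,c(K).
\]

\begin{theorem}[optimization theorem]\label{thm:optimization}
For every fixed integer $\alpha\ge1$, a connected $\alpha$-thin link set of maximum gain can be found in polynomial time.
\end{theorem}

\begin{theorem}[decomposition theorem]\label{thm:decomposition}
For every integer $q\ge1$, every solution $S$ has a partition $\mathcal K$ into connected $8q$-thin sets with
\[
\sum_{K\in\mathcal K}w(\Drop(K))\ \ge\ \Bigl(1-\frac1q\Bigr)\,w(V).
\]
\end{theorem}

In the algorithm, $w(v)$ is the share of $v$ in the cost of $f(v)$, so that $w(V)=c(F)$.
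If $c(F)$ is noticeably larger than $\frac32c(\OPT)$, then Theorem~\ref{thm:decomposition} shows that some part of $\OPT$ has positive gain.
Theorem~\ref{thm:optimization} finds a link set that is at least as good, and the corresponding exchange lowers a potential function by at least its gain.

\subsection{Brief comments on the proofs}

The proof of the decomposition theorem treats the ring and the order separately.
The first step ignores $\prec$ and $w$.
It groups the links of $S$ into festoons, so that a union of festoons is thin unless many of them are pairwise adjacent.
The second step ignores the ring.
It splits the adjacency graph of the festoons into triangle-free layers of paths, where each path is attached to one in the preceding layer.
Any $q$ consecutive layers then have no clique of size more than $2q$, and each vertex is lost for at most one of the $q$ ways to cut the layering periodically.

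\section{Reducing to Rings}\label{sec:ring}

A \emph{cactus} is a connected loopless multigraph in which every edge lies on exactly one cycle, where cycles of length two are allowed.
A \emph{$2$-cut} is a vertex set that is left by exactly two edges.

\begin{theorem}[\cite{DKL76}; see \cite{Fle99} for an algorithm]
For a connected graph $G$ with at least two vertices, one can compute in polynomial time a cactus $\overline G$ and a map $\phi\colon V(G)\to V(\overline G)$ such that the minimum cuts of $G$ are exactly the sets $\phi^{-1}(U)$, where $U$ is a $2$-cut of $\overline G$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:ring}]
If $G$ is disconnected, then WCAP is a minimum spanning tree problem on the connected components of $G$.
Otherwise, compute $\overline G$ and $\phi$.
A closed Euler tour of $\overline G$ defines a ring whose vertices are the visits of the tour to the vertices of $\overline G$.
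Let $\psi$ map each visit to the visited vertex.
Replace each link $\{a,b\}$ by a link of the same cost between one visit of $\phi(a)$ and one visit of $\phi(b)$.
(If $\phi(a)=\phi(b)$, the link covers no minimum cut and is discarded.)
Finally, join any two visits of the same vertex by a new link of cost zero.

A vertex set of the ring is covered by no new link exactly if it has the form $\psi^{-1}(U)$.
Such a set is a $2$-cut of the ring if and only if $U$ is a $2$-cut of $\overline G$, and it is covered by the same original links as $\phi^{-1}(U)$.
Hence, a set of original links solves the WCAP instance if and only if, together with the new links, it solves the ring instance.
\end{proof}

\section{Ordered Solutions}\label{sec:ordered}

Two facts follow directly from the definition of intersecting links.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:inside} If both endpoints of a link $\ell$ lie in an interval $C$, then every link intersecting $\ell$ has an endpoint in~$C$.
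\item\label{f:cover} Every link that covers $\spn(\ell)$ intersects $\ell$.
\end{enumerate}
We first collect the basic properties of connected link sets, versions of which appear in~\cite{BFG14,TZ23}.

\begin{lemma}\label{lem:connected}
Let $X$ and $Y$ be connected link sets.
\begin{enumerate}
\item\label{c:cover} $X$ covers every interval that contains some but not all vertices of $V(X)$.
\item\label{c:union} If $V(X)$ meets $\spn(Y)$ and $V(Y)$ meets $\spn(X)$, then $X\cup Y$ is connected.
\item\label{c:solution} Every solution $S$ is connected and satisfies $V(S)=V$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:cover}
If such an interval is not covered, then each link of $X$ has either both endpoints in it or none, and both kinds occur.
By~\ref{f:inside}, links of different kinds do not intersect, so $X$ is not connected.

\ref{c:union}
Suppose that no link of $X$ intersects a link of $Y$.
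Intersecting links have overlapping spans, so the spans of the links in $X$ have union $\spn(X)$.
Hence, there is a link $\ell\in X$ whose span meets $V(Y)$.
By~\ref{f:cover}, $Y$ does not cover $\spn(\ell)$, so \ref{c:cover} gives $V(Y)\subseteq\spn(\ell)$.
By symmetry, $V(X)\subseteq\spn(\ell')$ for some $\ell'\in Y$.
Then $\ell$ and $\ell'$ intersect, a contradiction.

\ref{c:solution}
We have $V(S)=V$ because $S$ covers $V\setminus\{0\}$ and all singletons in it.
Suppose that a connected component $Z$ of $S$ has $0\notin V(Z)$.
Then $\spn(Z)$ avoids $0$ and is covered by some link $\ell\in S\setminus Z$.
The span of $\ell$ contains an end of $\spn(Z)$, which belongs to $V(Z)$.
By~\ref{c:union}, $Z\cup\{\ell\}$ is connected, a contradiction.
So every connected component has a link incident to $0$, and all such links intersect each other.
\end{proof}

Both claims of the exchange lemma come from one greedy procedure.

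\begin{lemma}\label{lem:list}
Let $K$ be connected and $s\in V(K)$.
In polynomial time, one can list $V(K)$, starting with $s$, and assign to each vertex $v\in V(K)\setminus\{s\}$ an incident link of $K$ whose span contains a vertex listed before~$v$.
\end{lemma}

\begin{proof}
List $s$ first.
As long as some vertex of $V(K)$ is unlisted, let $C$ be the maximal interval of unlisted vertices of $V$ that contains it.
Since $s\notin C$, Lemma~\ref{lem:connected}\,\ref{c:cover} gives a link $\ell\in K$ that covers $C$.
The span of $\ell$ contains a vertex immediately to the left or right of $C$, and this vertex is listed because $C$ is maximal.
Append the endpoint of $\ell$ in $C$ to the list, and assign $\ell$ to it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
By Lemma~\ref{lem:connected}\,\ref{c:solution}, $L$ is connected and $V(L)=V$.
So Lemma~\ref{lem:list} with $K=L$ and $s=0$ yields an ordered solution.

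For the second claim, apply Lemma~\ref{lem:list} to $K$ and the earliest vertex $s$ of $V(K)$.
Remove the vertices of $\Drop(K)$ from the order $\prec$, reinsert them directly after $s$ in the listed order, and give them their links from Lemma~\ref{lem:list}.
These vertices satisfy the conditions of an ordered solution by construction.
Every vertex outside $\Drop(K)$ keeps all of its predecessors, because if it came after a vertex of $\Drop(K)$, then it also came after $s$.
Its old link therefore remains valid.
Finally, the new order still starts with~$0$.
\end{proof}

\section{Proving the Decomposition Theorem}\label{sec:decomposition}

Throughout this section, we fix the solution $S$, the order $\prec$, and the weights $w$.

\subsection{Partitioning the solution into festoons}

The next lemma contains everything we need about the ring.
Festoons with these properties were introduced in~\cite{TZ23}.
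We obtain them as minimal covers of a line segment.

\begin{lemma}\label{lem:festoons}
There are a partition of $S$ into connected sets, called \emph{festoons}, and a hierarchy $\mathcal L$ on $V$ such that, for every $C\in\mathcal L$,
\begin{enumerate}
\item\label{p:four} $|\delta_X(C)|\le4$ for every festoon $X$, and
\item\label{p:clique} if two festoons $X$ and $Y$ both cover $C$, then $X\cup Y$ is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Represent each link $\{a,b\}$ with $a<b$ by the closed segment $[a,b]$ of the real line.
While links of $S$ remain, let $J$ be a connected component of the union of their segments.
Choose an inclusion-wise minimal set $X$ of remaining links whose segments have union $J$, declare $X$ a festoon, and remove it.

By minimality, no segment of $X$ contains another.
Because their union has no gap, the segments can be numbered $[a_1,b_1],[a_2,b_2],\dots$ with $a_i<a_{i+1}\le b_i<b_{i+1}$.
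So consecutive links intersect, and $X$ is connected.
Among three segments with a common point, one lies in the union of the other two.
By minimality, every real number thus lies in at most two segments of $X$.
The segment of a link covering $\{a,\dots,b\}$ contains $a-\frac12$ or $b+\frac12$.
This proves~\ref{p:four} for every interval $C$.

The union of the remaining segments only shrinks, so each component chosen after $J$ is contained in $J$ or disjoint from it.
Hence, the spans of the festoons form a laminar family.
Add $V$ and all singletons to this family.
Then, while some member has three or more children, add the union of two neighboring children.
The result is a hierarchy $\mathcal L$.

Let $X$ be a festoon that covers $C\in\mathcal L$.
Then $V(X)$ meets $C$ and $\spn(X)\not\subseteq C$, so laminarity gives $C\subseteq\spn(X)$.
If $Y$ also covers $C$, then the same holds for $Y$.
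Thus, $V(X)$ meets $\spn(Y)$ and $V(Y)$ meets $\spn(X)$, and Lemma~\ref{lem:connected}\,\ref{c:union} yields~\ref{p:clique}.
\end{proof}

\subsection{Layering the festoons}

Let $\Gamma$ be the graph whose nodes are the festoons, where two festoons are adjacent if their union is connected.
Because $S$ is connected by Lemma~\ref{lem:connected}\,\ref{c:solution}, so is $\Gamma$.
For a subgraph $R$ of $\Gamma$, let $s(R)$ be the earliest vertex that is an endpoint of a link in a festoon of $R$.

We delete the nodes of $\Gamma$ in rounds $i=0,1,2,\dots$, until none are left.
In each round, we delete one path $P(R)$ from every connected component $R$ of the remaining graph.
The path may consist of a single node.
\begin{itemize}
\item In round $0$, the path $P(\Gamma)$ is a single festoon $X$ with $s(\Gamma)=0\in V(X)$.
\item In round $i\ge1$, the component $R$ arose by deleting $P(R')$ from a component $R'$ of round $i-1$, which we call its \emph{parent}.
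Since $R'$ is connected, some node of $R$ has a neighbor on $P(R')$.
Let $P(R)$ be a shortest path in $R$ from a festoon $X$ with $s(R)\in V(X)$ to such a node.
\end{itemize}
The nodes deleted in round $i$ form \emph{layer $i$}.
Shortest paths are induced, and no edge joins two different components of the same round.
Each layer therefore induces a disjoint union of paths in $\Gamma$.
In particular,
\begin{equation}\label{eq:two}
\text{a clique of $\Gamma$ has at most two nodes in each layer.}
\end{equation}

\subsection{Completing the proof of the decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
For $v\in V$, let $\lambda(v)$ be the smallest index of a layer that contains a festoon $X$ with $v\in V(X)$.
Choose $j\in\{0,\dots,q-1\}$ such that the vertices $v$ with $\lambda(v)\equiv j\pmod q$ have total weight at most $w(V)/q$.
Cut the sequence of layers just before each layer $i$ with $i\equiv j\pmod q$.
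This divides it into \emph{bands} of at most $q$ consecutive layers.
For each band and each connected component of the subgraph of $\Gamma$ induced by that band, take the union of the festoons in the component.
These link sets are connected and form a partition $\mathcal K$ of~$S$.

We first check thinness.
Let $K\in\mathcal K$ and $C\in\mathcal L$.
By Lemma~\ref{lem:festoons}\,\ref{p:clique}, the festoons in $K$ that cover $C$ form a clique of $\Gamma$.
They lie in one band, so by~\eqref{eq:two} there are at most $2q$ of them.
Lemma~\ref{lem:festoons}\,\ref{p:four} now gives $|\delta_K(C)|\le 8q$.

It remains to show that each vertex $v\ne0$ with $\lambda(v)\not\equiv j\pmod q$ lies in $\Drop(K)$ for some $K\in\mathcal K$.
Let $i=\lambda(v)$, let $X$ be a festoon in layer $i$ with $v\in V(X)$, and let $K\in\mathcal K$ be the part containing $X$.
We need a vertex of $V(K)$ that is earlier than $v$.
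If $i=0$, then $0$ is such a vertex.
Otherwise, $X$ lies on $P(R)$ for a component $R$ of round $i$, with parent $R'$.
The layers $i-1$ and $i$ lie in the same band, and an edge joins $P(R)$ to $P(R')$.
So $K$ contains all festoons on $P(R')$, and hence $s(R')\in V(K)$.
We have $s(R')\preceq v$ because $X$ is a node of $R'$, and $s(R')\ne v$ because $\lambda(s(R'))\le i-1$.
Thus, $v\in\Drop(K)$.
\end{proof}

\section{Finding Thin Link Sets via Dynamic Programming}\label{sec:dp}

We now prove Theorem~\ref{thm:optimization}.
As in~\cite{TZ23}, the dynamic program runs over intervals and records how the links leaving an interval are connected to each other.
Here, no further information is needed.

\subsection{Reducing to vertex prizes}

We try every link $e\in L$ as the guess for a link of the desired set $K$ that is incident to the earliest vertex of $V(K)$.
Let $s$ be the earlier endpoint of $e$, and discard all links with an endpoint earlier than $s$.
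Every connected set $K\ni e$ of remaining links has $\Drop(K)=V(K)\setminus\{s\}$.
Because $w(s)$ is now a constant, it suffices to solve
\begin{equation}\label{eq:prize}
\max\bigl\{w(V(K))-\tfrac32\,c(K)\colon K\text{ is connected and $\alpha$-thin, and }e\in K\bigr\}.
\end{equation}

\subsection{The dynamic program}

\begin{definition}[fragment]
Let $C$ be an interval and $K$ a link set with $e\in K$.
The \emph{boundary} of $K$ is $B\coloneqq\delta_K(C)\cup\{e\}$.
The \emph{type} of $K$ is the set $B$ together with its partition according to the connected components of $K$.
The \emph{value} of $K$ is $\val_C(K)\coloneqq w(V(K)\cap C)-\frac32c(K)$.
We call $K$ a \emph{fragment on $C$} if
\begin{enumerate}[label=(\alph*)]
\item\label{d:endpoint} every link in $K\setminus\{e\}$ has an endpoint in $C$,
\item\label{d:boundary} every connected component of $K$ contains a link of $B$, and
\item\label{d:thin} some hierarchy on $C$ has $|\delta_K(C')|\le\alpha$ for all of its members $C'$.
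\end{enumerate}
\end{definition}

For $C=V$, the boundary is $\{e\}$.
So the fragments on $V$ are exactly the feasible sets of~\eqref{eq:prize}, and their value is the objective of~\eqref{eq:prize}.

Suppose that $C$ is the disjoint union of intervals $C_1$ and $C_2$.
Fragments $K_1$ on $C_1$ and $K_2$ on $C_2$ are \emph{compatible} if they contain the same links between $C_1$ and $C_2$.
Such links belong to the boundaries, so compatibility depends only on the two types.

\begin{lemma}\label{lem:split}
Every fragment $K$ on an interval $C$ with $|C|\ge2$ is the union of two compatible fragments on intervals that partition $C$.
\end{lemma}

\begin{proof}
Let $C_1$ and $C_2$ be the two members that partition $C$ in the hierarchy from~\ref{d:thin}.
Let $K_i$ consist of $e$ and all links of $K$ with an endpoint in $C_i$.
Then $K=K_1\cup K_2$, both sets contain the same links between $C_1$ and $C_2$, and $K_i$ satisfies \ref{d:endpoint} and~\ref{d:thin} on $C_i$.
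Suppose that a connected component of $K_i$ misses the boundary of $K_i$.
Then it does not contain $e$, and all of its endpoints lie in $C_i$.
By~\ref{f:inside}, it is also a connected component of $K$.
It misses the boundary of $K$, which contradicts~\ref{d:boundary}.
\end{proof}

\begin{lemma}\label{lem:merge}
Let $K_1$ and $K_2$ be compatible fragments on $C_1$ and $C_2$, with boundaries $B_1$ and $B_2$.
Consider $K=K_1\cup K_2$ on $C=C_1\cup C_2$.
\begin{enumerate}
\item\label{m:value} $\val_C(K)=\val_{C_1}(K_1)+\val_{C_2}(K_2)+\frac32c(B_1\cap B_2)$.
\item\label{m:test} $K$ is a fragment if and only if it satisfies~\ref{d:boundary} and $|\delta_K(C)|\le\alpha$.
\item\label{m:type} The types of $K_1$ and $K_2$ determine the type of $K$ and whether $K$ is a fragment.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\ref{d:endpoint} and compatibility, $K_i$ consists of $e$ and all links of $K$ with an endpoint in $C_i$.
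Hence, $V(K)\cap C_i=V(K_i)\cap C_i$ and $K_1\cap K_2=B_1\cap B_2$, which gives~\ref{m:value}.
Also, $\delta_K(C')=\delta_{K_i}(C')$ for all $C'\subseteq C_i$.
If $|\delta_K(C)|\le\alpha$, then the hierarchies for $K_1$ and $K_2$, together with $C$, therefore certify~\ref{d:thin}.
Since $K$ always satisfies~\ref{d:endpoint}, this gives~\ref{m:test}.

For~\ref{m:type}, note that the boundary $B$ of $K$ consists of $e$ and the links in $B_1\cup B_2$ that cover $C$.
A link of $K$ outside $B_1\cup B_2$ belongs to exactly one $K_i$ and has both endpoints in $C_i$.
By~\ref{f:inside}, all of its neighbors in $H[K]$ belong to the same $K_i$.
So a path in $H[K]$ that meets $B_1\cup B_2$ exactly in its two ends is either a single edge, or it runs inside one $K_i$ between two links of $B_i$.
Thus, on $B_1\cup B_2$, being connected in $H[K]$ is the equivalence relation generated by the intersecting pairs and the given partitions of $B_1$ and $B_2$.
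This determines the type of $K$.
Finally, every connected component of $K$ meets $B_1\cup B_2$, because $K_1$ and $K_2$ satisfy~\ref{d:boundary}.
So $K$ satisfies~\ref{d:boundary} exactly if every equivalence class meets $B$, and~\ref{m:test} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimization}]
We process the intervals $C$ by increasing size and store a fragment of maximum value for each type that occurs.
A boundary consists of $e$ and at most $\alpha$ further links, so there are at most $(|L|+1)^{\alpha}(\alpha+1)^{\alpha+1}$ types per interval.

If $|C|=1$, then a fragment has at most $\alpha+1$ links, and we enumerate all of them.
If $|C|\ge2$, we consider every partition of $C$ into two intervals and every compatible pair of fragments stored for them.
We discard the unions that fail the test in Lemma~\ref{lem:merge}\,\ref{m:test} and keep a best union of each type.
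This takes polynomial time for fixed~$\alpha$.

For correctness, let $K$ be any fragment on $C$, and split it by Lemma~\ref{lem:split}.
By induction, each of the two parts can be replaced by a stored fragment of the same type and at least the same value.
By Lemma~\ref{lem:merge}, the union of the replacements is a fragment with the type of $K$ and value at least $\val_C(K)$.
Hence, the stored fragments are optimal, and the one stored for $C=V$ solves~\eqref{eq:prize}.
\end{proof}

\section{The Local Search Algorithm}\label{sec:local}

It remains to run the potential argument of~\cite{TZ22,TZ23} on ordered solutions.
After scaling, we may assume that the costs are integers.
Let $(\prec,f)$ be an ordered solution with image $F$.
Each link $\ell$ is assigned to $m(\ell)\coloneqq|f^{-1}(\ell)|\le2$ vertices, because only its endpoints can use it.
We divide its cost equally among them and set
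\begin{equation}\label{eq:shares}
w(0)\coloneqq0,\qquad w(v)\coloneqq\frac{c(f(v))}{m(f(v))}\quad\text{for }v\neq0.
\end{equation}
With $h(0)=0$, $h(1)=1$, and $h(2)=\frac32$, the \emph{potential} is
\[
\Phi\coloneqq\sum_{\ell\in L}h(m(\ell))\,c(\ell).
\]
Note that $w(V)=c(F)\le\Phi\le\frac32c(F)$.

\begin{lemma}\label{lem:potential}
Applying the exchange of Lemma~\ref{lem:exchange} with a connected set $K$ decreases $\Phi$ by at least $\gain(K)$.
\end{lemma}

\begin{proof}
First remove the assignments of the vertices in $\Drop(K)$.
If a link $\ell$ loses $t\ge1$ of its $m$ vertices, then its term in $\Phi$ falls by $(h(m)-h(m-t))\,c(\ell)\ge\frac tm\,c(\ell)$, which is the total weight of these $t$ vertices.
So $\Phi$ falls by at least $w(\Drop(K))$.
The new assignments change only the terms of links $\ell\in K$, and raise each of them by at most $\frac32c(\ell)$.
\end{proof}

\medskip
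\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1:} Local search on ordered solutions
\begin{enumerate}[label=\arabic*.]
\item Set $q\coloneqq\lceil3/\eps\rceil+2$ and compute an ordered solution $(\prec,f)$ by Lemma~\ref{lem:exchange}.
\item Let $F$ be the image of $f$, and define $w$ by~\eqref{eq:shares}.
Find a connected $8q$-thin set $K$ of maximum gain by Theorem~\ref{thm:optimization}.
\item If $\gain(K)>c(F)/(q|L|)$, apply the exchange of Lemma~\ref{lem:exchange} with $K$ and go to Step~2.
Otherwise, return $F$.
\end{enumerate}}}
\medskip

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:ring}, it suffices to analyze Algorithm~1 on ring instances.

By Lemma~\ref{lem:potential}, each exchange lowers $\Phi$ by more than $c(F)/(q|L|)\ge 2\Phi/(3q|L|)$.
Initially, $\Phi\le\frac32c(L)$.
An exchange requires positive gain, which implies $c(F)=w(V)>0$ and hence $\Phi\ge1$.
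So there are $O(q|L|\log(2+c(L)))$ iterations, and each takes polynomial time for fixed~$\eps$.

The returned set $F$ is a solution because it is the image of an ordered solution.
Apply Theorem~\ref{thm:decomposition} to $S=\OPT$, with the final order and weights.
The resulting partition $\mathcal K$ has at most $|L|$ parts, and by the stopping rule each of them has gain at most $c(F)/(q|L|)$.
Therefore,
\[
\Bigl(1-\frac1q\Bigr)c(F)-\frac32\,c(\OPT)\ \le\ \sum_{K\in\mathcal K}\gain(K)\ \le\ \frac{c(F)}q.
\]
Rearranging gives
\[
c(F)\ \le\ \Bigl(\frac32+\frac3{q-2}\Bigr)c(\OPT)\ \le\ (1.5+\eps)\,c(\OPT).\qedhere
\]
\end{proof}

\begin{thebibliography}{CDKS26}
\small

\bibitem[AFGN18]{AFGN18}
I.~Abraham, A.~Filtser, A.~Gupta, and O.~Neiman.
Metric embedding via shortest path decompositions.
In \emph{Proc.\ STOC}, 2018. arXiv:1708.04073.

\bibitem[Bak94]{Bak94}
B.~S. Baker.
Approximation algorithms for NP-complete problems on planar graphs.
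\emph{Journal of the ACM} 41(1), 1994.

\bibitem[BFG+14]{BFG14}
M.~Basavaraju, F.~V. Fomin, P.~Golovach, P.~Misra, M.~S. Ramanujan, and S.~Saurabh.
Parameterized algorithms to preserve connectivity.
In \emph{Proc.\ ICALP}, 2014.

\bibitem[BGJ20]{BGJ20}
J.~Byrka, F.~Grandoni, and A.~Jabal Ameli.
Breaching the 2-approximation barrier for connectivity augmentation: a reduction to Steiner tree.
In \emph{Proc.\ STOC}, 2020.

\bibitem[CDKS26]{CDKS26}
V.~Cohen-Addad, M.~Drygala, N.~Klein, and O.~Svensson.
A strong linear programming relaxation for weighted tree augmentation.
arXiv:2603.29582, 2026.

\bibitem[CN13]{CN13}
N.~Cohen and Z.~Nutov.
A $(1+\ln 2)$-approximation algorithm for minimum-cost 2-edge-connectivity augmentation of trees with constant radius.
\emph{Theoretical Computer Science} 489--490, 2013.

\bibitem[CTZ21]{CTZ21}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
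In \emph{Proc.\ STOC}, 2021. arXiv:2012.00086.

\bibitem[DKL76]{DKL76}
E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of the system of minimum edge cuts of a graph.
In \emph{Studies in Discrete Optimization}, Nauka, 1976.

\bibitem[Fle99]{Fle99}
L.~Fleischer.
Building chain and cactus representations of all minimum cuts from Hao--Orlin in the same asymptotic run time.
\emph{Journal of Algorithms} 33(1), 1999.

\bibitem[GGJS21]{GGJS21}
W.~G\'alvez, F.~Grandoni, A.~Jabal Ameli, and K.~Sornat.
On the cycle augmentation problem: hardness and approximation algorithms.
\emph{Theory of Computing Systems} 65, 2021.

\bibitem[HZ23]{HZ23}
D.~Hathcock and M.~Zlatin.
Approximation algorithms for Steiner connectivity augmentation.
arXiv:2308.08690, 2023.

\bibitem[Jai01]{Jai01}
K.~Jain.
A factor 2 approximation algorithm for the generalized Steiner network problem.
\emph{Combinatorica} 21(1), 2001.

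\bibitem[KKL04]{KKL04}
G.~Kortsarz, R.~Krauthgamer, and J.~R. Lee.
Hardness of approximation for vertex-connectivity network design problems.
\emph{SIAM Journal on Computing} 33(3), 2004.

\bibitem[KV94]{KV94}
S.~Khuller and U.~Vishkin.
Biconnectivity approximations and graph carvings.
\emph{Journal of the ACM} 41(2), 1994.

\bibitem[TZ21]{TZ21}
V.~Traub and R.~Zenklusen.
A better-than-2 approximation for weighted tree augmentation.
In \emph{Proc.\ FOCS}, 2021. arXiv:2104.07114.

\bibitem[TZ22]{TZ22}
V.~Traub and R.~Zenklusen.
Local search for weighted tree augmentation and Steiner tree.
In \emph{Proc.\ SODA}, 2022. arXiv:2107.07403.

\bibitem[TZ23]{TZ23}
V.~Traub and R.~Zenklusen.
A $(1.5+\eps)$-approximation algorithm for weighted connectivity augmentation.
In \emph{Proc.\ STOC}, 2023, pp.~1820--1833. arXiv:2209.07860.

\end{thebibliography}

\end{document}
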